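\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathcal{C}}
\newcommand{\opt}{\mathrm{opt}}

\begin{document}
\begin{frontmatter}
\title{(In)approximability of Maximum Minimal Deletion Beyond Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of finding a largest minimal vertex set whose deletion puts a graph in a fixed class $\C$. The best polynomial-time approximation ratio is known to be essentially $n^{1/2}$ when $\C$ consists of the edgeless graphs (\textsc{Max Min Vertex Cover}) and $n^{2/3}$ when it consists of the forests (\textsc{Max Min FVS}). We determine the optimal exponent for every proper minor-closed class that is closed under clique-sums, and in particular for every bound on the treewidth and every excluded clique minor. For treewidth two we give an $O(n^{2/3+\epsilon})$-approximation and show that the exponent $2/3$ is optimal. For all remaining classes, starting with treewidth three and $K_5$-minor-free graphs, no $n^{1-\epsilon}$-approximation exists unless P${}={}$NP. The only exponents that occur are therefore $1/2$, $2/3$ and $1$.

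The threshold comes from a question about induced subgraphs: does some induced subgraph in $\C$ leave the class when a given non-edge is added? We solve this in polynomial time for treewidth two and prove it NP-hard from treewidth three on. Along the way, we rule out $n^{1-\epsilon}$-approximations for \textsc{Max Min Planarization} and \textsc{Max Min OCT}. The latter answers a question of Dublois et al.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $\C$ be a hereditary class of graphs. A \emph{deletion set} of a graph $G$ is a vertex set $S$ with $G-S\in\C$. In \textsc{Max Min $\C$-Deletion} we look for an inclusion-wise minimal deletion set of maximum size. We call the infimum of the numbers $e$ for which this problem has a polynomial-time $O(n^e)$-approximation the \emph{exponent} of $\C$. In this introduction we assume P${}\neq{}$NP.

Edgeless graphs have exponent $1/2$, by a result of Boria et al.~\cite{Boria}. Forests have exponent $2/3$, by a result of Dublois et al.~\cite{Dublois}. The latter authors view \textsc{Max Min FVS} as lying between \textsc{Max Min Vertex Cover} and \textsc{Upper Dominating Set}, which has no $n^{1-\epsilon}$-approximation. They ask whether \textsc{Max Min OCT}, where $\C$ is the class of bipartite graphs, also lies in this range.

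More generally, one would like to know which deletion problems lie in this range and why. Edgeless graphs and forests are the graphs of treewidth at most $0$ and $1$, and the max-min version of $d$-\textsc{Hitting Set} has exponent $(d-1)/d$ \cite{Bazgan}. It is thus tempting to expect the exponents $1/2,2/3,3/4,\ldots$ as the treewidth grows.

Our main contribution is a classification which shows that the picture is quite different. Let $\C$ be a proper minor-closed class that is closed under clique-sums, and let $K_\omega$ be the largest complete graph in $\C$. We prove (Corollary~\ref{cor:main}) that
\[
\text{the exponent of }\C\text{ is}\quad
\begin{cases}
1/2 & \text{if }\omega=1,\\
2/3 & \text{if }\omega\in\{2,3\},\\
1 & \text{if }\omega\ge4.
\end{cases}
\]
The cases $\omega\le2$ are the two results above, and all the others are new. The classification covers the graphs of treewidth at most $k$, where $\omega=k+1$, and the $K_r$-minor-free graphs, where $\omega=r-1$. We also show that planar graphs and bipartite graphs have exponent $1$. Furthermore, the exponent is at least $2/3$ for every proper minor-closed class that is closed under adding vertices of degree at most one.

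The jump to exponent $1$ has a local explanation. Call $F$ a \emph{witness} for two non-adjacent vertices $s,t$ if $G[F]$ is in $\C$ but leaves $\C$ when the edge $st$ is added. If we attach many new vertices to $s$ and $t$, then the optimum is large exactly when a witness exists. For forests, a witness is just an induced $s$--$t$ path. For $\omega\ge4$ we show that detecting a witness is NP-hard. For treewidth two, the question is whether a given vertex of degree two lies in an induced wheel, prism or subdivision of $K_4$, and we give a polynomial-time algorithm for it (Theorem~\ref{thm:witness}).

Most of our work goes into turning this algorithm into an approximation with the optimal exponent (Theorem~\ref{thm:alg}). The algorithm of \cite{Dublois} finds its solution using only two vertices of an initial deletion set $S$. For treewidth two, a good solution may depend on long induced paths through many vertices of $S$, so a different argument is needed.

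\bigskip
\noindent{\bf Related work} The study of \textsc{Max Min FVS} has continued mainly in parameterized complexity \cite{Araujo,GaikwadFVS,Lampis}. Time-approximation trade-offs for the first two cases of our classification appear in \cite{Bonnet,Dublois}. Gaikwad et al.~\cite{GaikwadOCT} proved that \textsc{Max Min OCT} is NP-hard and fixed-parameter tractable. They also deduced from a theorem of Bienstock \cite{Bienstock} that it is NP-hard to decide whether a given vertex belongs to a minimal odd cycle transversal. Our bound for that problem is a short padding argument on top of their observation. Our $2/3$ lower bound uses the construction of \cite{Dublois}.

For the minimization versions, every minor-closed class of bounded treewidth admits a constant-factor approximation \cite{Fomin}. From this line of work we borrow protrusions and closure under least common ancestors \cite{Meta,Fomin}. Detecting an induced subdivision of $K_4$ is polynomial \cite{Le}, while detecting an induced prism \cite{MT} or wheel \cite{Diot} is NP-complete. Theorem~\ref{thm:witness} concerns the union of these three families, with a prescribed vertex.

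\section{Preliminaries}

Graphs are finite and simple, and we identify a vertex set with the subgraph it induces. We write $F+x$ and $F+pq$ for adding a vertex and an edge. Two disjoint sets are \emph{anticomplete} if no edge joins them. A clique-sum glues two graphs along cliques of the same size, possibly zero.

A set $F$ is \emph{feasible} if $G[F]\in\C$. The \emph{solutions} of our problem are the complements of the maximal feasible sets, and $\opt(G)$ is their largest size. A feasible set $F$ \emph{blocks} a vertex $x$ if $F+x$ is not feasible. The following observation is standard (see, e.g., \cite{GaikwadOCT}).

\begin{lemma}\label{lem:block}
Let $F$ be feasible and let $X_1,\ldots,X_m$ be disjoint sets such that no $F\cup X_i$ is feasible. Then extending $F$ greedily gives a solution of size at least $m$.
\end{lemma}
\begin{proof}
A feasible superset of $F$ misses a vertex of each $X_i$.
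\end{proof}

Hence $\opt(G)$ is the largest number of vertices blocked by a feasible set. In particular, a solution of an induced subgraph of $G$ yields a solution of $G$ that is at least as large.

A graph is \emph{series-parallel} (SP) if it has no $K_4$ minor. Equivalently, it contains no subdivision of $K_4$, or it has treewidth at most two. Since $K_4$ is $3$-connected, we have the following well-known fact.

\begin{lemma}\label{lem:glue}
Let $G_1$ and $G_2$ share exactly two vertices $p,q$. Let $G_i^*$ be $G_i+pq$ if $G_{3-i}$ contains a $p$--$q$ path, and $G_i$ otherwise. Then $G_1\cup G_2$ is SP if and only if $G_1^*$ and $G_2^*$ are SP.
\end{lemma}

We use the following published results. A \emph{wheel} is an induced cycle of length at least four together with a \emph{center} that has at least three neighbors on it. A \emph{prism} consists of two disjoint triangles joined by three disjoint paths, with no other edges.

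\begin{enumerate}
\item[(R1)] A graph that is not SP has an induced subgraph that is a subdivision of $K_4$, a wheel, a prism or $K_{3,3}$ \cite[Lemma 2.2]{LMT}.
\item[(R2)] In polynomial time one can find an induced tree containing three given vertices, if there is one \cite{CS}.
\item[(R3)] Given three vertices of a graph, either they lie in three disjoint, connected, pairwise adjacent sets, one in each, or there is a vertex whose deletion leaves no two of them in the same component \cite{WL}.
\item[(R4)] For every $\delta>0$, a graph with $n$ vertices and at least $4^{16}n^{1+\delta}$ edges contains a subdivision of $K_4$ with $O(1/\delta)$ vertices \cite{KP}.
\item[(R5)] On graphs of bounded treewidth, a largest set satisfying an MSO formula can be found in polynomial time \cite{ALS}. For fixed $c$, the graphs with at most $c$ labeled boundary vertices fall into finitely many \emph{types}, such that whether a graph obtained by gluing along the boundary is SP depends only on the types of the two sides (see \cite{Meta}).
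\end{enumerate}

\section{Polynomial Time Detection of Witnesses}\label{sec:witness}

In this section and the next, $\C$ is the class of SP graphs.

\begin{definition}
A \emph{witness} for two non-adjacent vertices $s,t$ is a feasible set $F\ni s,t$ such that $F+st\notin\C$.
\end{definition}

Our goal is to find a witness if there is one. We first treat some special situations, and then show that all others reduce to smaller instances. To \emph{guess} a constant number of objects means to try all possibilities. Every candidate witness can be tested, so wrong guesses do no harm.

\subsection{Basic Tools}

A \emph{route} is an induced $s$--$t$ path. A vertex is \emph{far} if it is not in $N[s]\cup N[t]$. Two routes are \emph{disjoint} if they share only $s$ and $t$. A \emph{chord} is then an edge between their interiors. The two routes are \emph{linked} if their interiors are joined by a path all of whose inner vertices are far.

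Let $P$ be a route and let $D$ be a connected set outside $P$ with at least three neighbors on $P$. Then $(P\cup D)+st$ has a $K_4$ minor. So $P\cup D$ is a witness in each of the following cases.
\begin{enumerate}
\item[(W1)] $D$ is a tree and exactly three edges join it to $P$. Here $P\cup D$ has only two independent cycles.
\item[(W2)] $D$ is a path, and the edges between $D$ and $P$ do not cross when the two paths are drawn on parallel lines. Here $P\cup D$ is outerplanar.
\end{enumerate}

Conversely, let $F$ be an inclusion-wise minimal witness, and add a new vertex $v$ adjacent to $s$ and $t$. Then $F+v$ is a vertex-minimal non-SP graph. By (R1), and since $v$ has degree two, it is a subdivision of $K_4$, a wheel or a prism. Follow the path through $v$ in both directions to the first vertices $a,b$ of degree more than two. These have degree three and are non-adjacent.

Thus $F$ consists of an $s$--$a$ path and a $t$--$b$ path, both possibly trivial, and a \emph{core}, which is a minimal witness for $(a,b)$. The core contains two disjoint $a$--$b$ routes and stays connected when $a,b$ are deleted. In particular, \emph{$s$ and $t$ have degree at most two in a minimal witness}.

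\begin{lemma}\label{lem:common}
If some minimal witness contains a common neighbor of $s$ and $t$, then a witness can be found in polynomial time.
\end{lemma}
\begin{proof}
Let $F$ be such a witness and $d$ the common neighbor. Then $vsdt$ is an induced cycle of length four in $F+v$. So either $F+v$ is a wheel with center $d$, or it is a subdivision of $K_4$ with branch vertices $s,t,d$. In both cases $F-d$ is an induced tree that has $s,t$ as leaves and contains another neighbor $d'$ of $d$.

Guess $d$, $d'$ and the neighbors of $s,t$ in this tree. Delete $d$ and all other neighbors of $s,t$, and use (R2) to find an induced tree containing $s,t,d'$. Let $P$ be its $s$--$t$ path. If $d$ has a neighbor in the interior of $P$, apply (W2) to $\{d\}$. Otherwise follow the tree from $P$ towards $d'$ until the first neighbor of $d$. The vertices visited outside $P$, together with $d$, satisfy (W1).
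\end{proof}

\begin{lemma}\label{lem:bridge}
Given two disjoint linked routes $P,P'$ of length at least three that have no chord, a witness can be found in polynomial time.
\end{lemma}
\begin{proof}
Let $b_1,\ldots,b_k$ be the inner vertices of a shortest linking path. Among them only $b_1$ has neighbors on $P$, and only $b_k$ has neighbors on $P'$. Let $D$ consist of these vertices and the interior of $P'$.

If $b_1$ has three or more neighbors on $P$, apply (W2) to $\{b_1\}$. If it has two, apply (W1) to a shortest path in $D$ from $b_1$ to $N(s)\cup N(t)$. The same applies to $b_k$, with the routes exchanged. If both have a single neighbor, apply (W1) to $D$.
\end{proof}

\subsection{Two Disjoint Routes}

Let $P=p_0\ldots p_\ell$ and $P'=q_0\ldots q_m$ be disjoint routes. Chords $p_iq_{j'}$ and $p_{i'}q_j$ \emph{cross} if $i<i'$ and $j<j'$. They form a \emph{square at $(i,j)$} if $i'=i+1$ and $j'=j+1$. If the two routes have minimum total length, then crossing chords always form a square, since otherwise exchanging the tails would shorten them.

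\begin{lemma}\label{lem:twins}
Suppose that $\ell,m\ge3$, that there is a chord, and that crossing chords always form a square. Then either we can find a witness inside $P\cup P'$ in polynomial time, or $\ell=m$ and the chords are exactly $p_iq_{i+1}$ and $q_ip_{i+1}$ for $1\le i\le\ell-2$.
\end{lemma}
\begin{proof}
Assume that (W1) and (W2) apply to no subpath of one route with respect to the other. Then each inner vertex of one route has at most two neighbors on the other. There is a square, as otherwise (W2) applies to the interior of $P'$. Squares occur in the same order on both routes. Let the first one be at $(i,j)$.

By (W2), the only neighbors of $q_1\ldots q_j$ on $P$ are $s$ and $p_{i+1}$. No $q_r$ with $r<j$ is adjacent to $p_{i+1}$, since that chord would cross $p_iq_{j+1}$ without forming a square. So $q_{j+1}$ has a second neighbor $p_\beta$ besides $p_i$, or else (W1) applies to $q_1\ldots q_{j+1}$. Comparing with the chord $p_{i+1}q_j$ gives $\beta>i$. It also shows that no vertex after $q_{j+1}$ has a neighbor before $p_{i+1}$.

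If $\beta=i+1$, then (W2) applies to the subpath from $q_{j+1}$ to the first vertex with a neighbor after $p_{i+1}$. Hence $\beta>i+1$. If $j\ge2$, then (W1) applies to $\{q_j,q_{j+1}\}$. So $j=1$, and by symmetry $i=1$. The only chords at $p_1$ and $q_1$ are therefore those of this square.

In the same way, the last square is at $(\ell-2,m-2)$. If $\ell=3$ or $m=3$, these two squares coincide and we are done. Otherwise apply induction to the $p_1$--$t$ routes $p_1p_2\ldots p_\ell$ and $p_1q_2\ldots q_m$. A witness for $(p_1,t)$ inside them becomes a witness for $(s,t)$ when $s$ is added.
\end{proof}

\begin{lemma}\label{lem:two}
Suppose that $s,t$ have no common neighbor, that there are two disjoint routes, and that every two disjoint routes are linked. Then in polynomial time we can find a witness or conclude that there is none.
\end{lemma}
\begin{proof}
Compute two disjoint routes of minimum total length by a flow computation. Lemmas~\ref{lem:bridge} and~\ref{lem:twins} give either a witness or \emph{layers} $L_0=\{s\},L_1,\ldots,L_\ell=\{t\}$ with the following properties. All inner layers have at least two vertices, consecutive layers are completely joined, and all other pairs of layers are anticomplete. Add vertices to inner layers as long as these properties are preserved. Every choice of one vertex per layer is a route. We may assume that the layers are independent sets, since otherwise (W2) applies to a single vertex.

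Suppose that some path outside the layers has neighbors in two layers whose indices differ by at least two. Let $Q=u_1\ldots u_k$ be a shortest such path, and let $L_i,L_j$ be the first and last layers in which it has neighbors. We may assume that only $u_1$ has neighbors in $L_i$ and only $u_k$ has neighbors in $L_j$. If $k\ge2$, then the neighbors of $Q-u_k$ in the layers lie in $L_i\cup L_{i+1}$, and those of $Q-u_1$ lie in $L_{j-1}\cup L_j$. So if $Q$ has neighbors in three layers, (W2) applies to $Q$ and a route through three such neighbors.

Assume then that $Q$ has neighbors only in $L_i$ and $L_j$. If $(i,j)=(0,\ell)$, apply Lemma~\ref{lem:bridge} to $sQt$ and a route in the layers. Otherwise we may assume $i\ge1$. Take distinct $y,y'\in L_i$ with $y$ adjacent to $u_1$.
\begin{itemize}
\item If we can choose $y'$ non-adjacent to $u_1$, apply (W1) to $Q+y$ and a route through $y'$ and a neighbor of $u_k$ in $L_j$.
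\item If $y'$ is adjacent to $u_1$ and $k\ge2$, apply (W1) to $\{y,u_1\}$ and a route through $y'$.
\item We are left with $k=1$ and $u_1$ adjacent to all of $L_i$, and by symmetry to all of $L_j$. Since the layers are maximal, $j>i+2$. Take $w\in L_{i+1}$ and apply (W1) to $\{y,w\}$ and a route that passes from $y'$ through $u_1$ to $L_j$.
\end{itemize}

Suppose now that $Q$ does not exist. Then every inner layer separates $s$ from $t$. Let $F$ be a minimal witness. It meets some layer $L_i$ in at least two vertices, since otherwise it would have a route whose inner vertices all separate $s$ from $t$. It meets $L_{i-1}$ and $L_{i+1}$ in one vertex each, since otherwise it would contain $K_{3,3}$ minus an edge, which is a subdivision of $K_4$.

These two vertices are thus the ends $a,b$ of the core, and the core contains a common neighbor of $a$ and $b$. The rest of the core lies in $L_i$ and in those components of $G-\bigcup_jL_j$ that have a neighbor in $L_i$. Guess $i,a,b$ and apply Lemma~\ref{lem:common} to $(a,b)$ in this part of the graph. Adding one vertex from each remaining layer gives a witness for $(s,t)$.
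\end{proof}

\subsection{The Witness Algorithm}

\begin{theorem}\label{thm:witness}
Given a graph $G$ and non-adjacent vertices $s,t$, in polynomial time we can find a witness for $(s,t)$ or conclude that there is none.
\end{theorem}
\begin{proof}
Run the algorithm of Lemma~\ref{lem:common}, and if it fails delete the common neighbors of $s$ and $t$. For each component $R$ of the far vertices, let $G_R=G[R\cup N(R)\cup\{s,t\}]$. Let $F$ be a minimal witness whose core has ends $a,b$. We first deal with two exceptional cases.

\emph{Case 1: $a\in N[s]$ and $b\in N[t]$.} Guess $a,b$ and their neighbors in the core, and delete their other neighbors. If $s\ne a$, delete also $N[s]\setminus\{a\}$, and do the same for $t$. A witness for $(a,b)$ in the remaining graph extends to a witness for $(s,t)$. If the core contains a common neighbor of $a$ and $b$, use Lemma~\ref{lem:common}. Otherwise any two disjoint $a$--$b$ routes use all four guessed neighbors. These remain connected after deleting $a,b$, so the routes are linked and Lemma~\ref{lem:two} applies.

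Outside Case 1 we may assume by symmetry that $b\notin N[t]$, so $b$ is far. Inspecting the three forms of $F+v$, we see that the far vertices of $F$ form a connected set that is adjacent to every vertex of $F\cap(N(s)\cup N(t))$, with one exception. The exception is that $F+v$ is a subdivision of $K_4$ with branch vertices $a=s,b,c,d$, where $c,d$ are adjacent to $s$ and the $c$--$d$ branch has inner vertices. The far vertices then form two connected sets. So $F$ lies in a single $G_R$ unless the following holds.

\emph{Case 2: $F$ is of the exceptional form, $b$ lies in $R$, and the interior of the $c$--$d$ branch lies in another far component $R'$.} Guess $R,R',c,d$, the neighbor $t'$ of $t$ in $F$, and the neighbors of $c$ and $d$ on their branches towards $b$. Find a shortest $c$--$d$ path through $R'\setminus N(t')$. In $R\cup\{c,d,t',t\}$, delete the other neighbors of $c,d$ and find by (R2) an induced tree with leaves $c,d,t$. The path, the tree and $s$ form a witness.

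It remains to search each $G_R$. There, any two disjoint routes are linked through $R$. So if two disjoint routes exist, Lemma~\ref{lem:two} finishes the search. Otherwise either there is no route, or some vertex $u$ separates $s$ from $t$ in $G_R$. In the latter case we recurse on $(s,u)$ and $(u,t)$ in the two sides. By Lemma~\ref{lem:glue}, a witness exists if and only if one of the sides has one, and we extend it by a route in the other side. An instance whose two terminals are adjacent has no witness.

The far sets of the two new instances are disjoint subsets of $R$. Together they miss a vertex of $R$, because $u$ lies in $R$ or has a neighbor in $R$. By induction there are at most $2n+1$ calls.
\end{proof}

\section{Polynomial Time Approximation Algorithm}\label{sec:alg}

On a high level, our algorithm starts from an arbitrary solution $S$, so that $H=G-S$ is SP. It solves the problem exactly on $H$ plus a constant number of vertices of $S$. It also searches for large solutions inside certain parts of $H$, using Theorem~\ref{thm:witness} to construct the rest of the feasible set. If the best solution found has size $W$, we show that $\opt(G)$ is at most roughly $|S|^2W$.

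The analysis splits an optimal solution into about $|S|$ local pieces and a remainder of size $O(|S|^2W)$. We begin with the structure of one piece. Throughout, $c$ is a large constant that depends only on the desired $\epsilon$, and asymptotic notation hides dependence on $c$.

\subsection{Critical Pairs and Chains}

\begin{definition}
A \emph{frame} $(F,K,\partial,X)$ consists of a feasible set $F$, disjoint sets $K,\partial\subseteq F$ with $|\partial|\le c$, and a set $X$ of vertices blocked by $F$, such that:
\begin{itemize}
\item all neighbors of $K\cup X$ in $F$ lie in $K\cup\partial$;
\item the graph $I=G[K\cup\partial\cup X]$ is SP;
\item every component of $K$ has a neighbor in $\partial$.
\end{itemize}
\end{definition}

The last condition can always be enforced by deleting the offending components from $K$ and $F$. Indeed, a subdivision of $K_4$ in $F+x$ is $2$-connected and does not lie in $I$, so it avoids them.

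There are two basic ways for a feasible set $F$ to block many vertices.

Two disjoint connected sets $A,B\subseteq F$ form a \emph{critical pair} if contracting each of them to a vertex makes $F$ a witness for these two vertices. A \emph{rung} is a vertex outside $F$ with neighbors in both $A$ and $B$. All rungs are blocked. Connected subsets of $A$ and $B$ again form a critical pair. In a frame, we call $A$ \emph{pure} if one of the following holds:
\begin{itemize}
\item $A$ contains a \emph{hub} $p\in K\cup\partial$ such that $A-p$ lies in $K$ and has no neighbor in $F\setminus A$;
\item $A\subseteq K$ has exactly two neighbors $p,p'$ in $F$, and $(A+p+p')+pp'$ is SP.
\end{itemize}

Next, let $M\subseteq F$ be connected, and suppose that only two of its vertices, the \emph{ends} $z,z'$, may have neighbors in $F\setminus M$. A \emph{closure} of $M$ is a $z$--$z'$ path in $G$ whose inner vertices lie outside $M$ and are anticomplete to $M\setminus\{z,z'\}$. We call $M$ a \emph{chain} if $F$ contains a closure of it. The chain \emph{carries} a vertex $x\notin F$ if $N(x)\cap F\subseteq M$ and $(M+x)+zz'$ is not SP.

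For a chain, $M+zz'$ is a minor of $F$, so every carried vertex has a neighbor in $M\setminus\{z,z'\}$. Hence \emph{a chain together with any induced closure is feasible and blocks all the vertices it carries}.

\begin{lemma}\label{lem:frame}
Let $(F,K,\partial,X)$ be a frame with $|X|$ larger than a suitable constant. In polynomial time, knowing only $I$, $\partial$ and $X$, we can find either a critical pair of pure sets with $\Omega(|X|)$ rungs in $X$, or a chain $M\subseteq K$ that carries $\Omega(|X|)$ vertices of $X$.
\end{lemma}
\begin{proof}
Take a rooted binary tree decomposition of $I$ of width at most two in which adjacent bags share at most two vertices. Walk down from the root, always into the subtree with more vertices of $X$. Record the edges at which this number first drops below $|X|/4,|X|/16,\ldots$. For any constant $r$, this gives nested separators $Z_0,\ldots,Z_r$ of size at most two such that the part $J_i$ of $I$ strictly between $Z_{i-1}$ and $Z_i$ contains $\Omega(|X|)$ vertices of $X$. The graph $I^+$ obtained by making each $Z_i$ a clique is SP.

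By passing to a subsequence, we may assume that every vertex lies in at most one $Z_i$ or in all of them. We call vertices of the second kind \emph{hubs}. We may also assume that no vertex of $\partial$ other than a hub lies in a $Z_i$ or a $J_i$. We now remove the vertices of $X$ from the sets $Z_i$.

For $i<j$, let $F_{ij}$ be the part of $F$ in $I$ from $Z_i$ to $Z_j$ inclusive. Only $Z_i\cup Z_j$ has neighbors in the rest of $F$, and every component of $F_{ij}$ meets $Z_i\cup Z_j$. Either $F_{ij}$ has no two disjoint $Z_i$--$Z_j$ paths, or it has two in the same component, or it has two in different components. Here a hub counts as a trivial path. By Ramsey's theorem we may assume that $r=9$ and that the same alternative holds for all $i<j$.

We use the following consequence of Lemma~\ref{lem:glue}.
\begin{quote}
$(*)$ Let $M\subseteq K\cup\partial$ contain $N(x)\cap F$ for some $x\in X$, and let at most two vertices of $M$ have neighbors in $F\setminus M$. Then exactly two do, and they are joined by a path through $F\setminus M$. If $M$ is connected, it is a chain that carries $x$.
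\end{quote}

\emph{Case 1: there are no two disjoint paths.} Each $F_{i-1,i}$ has a separation of order at most one between $Z_{i-1}$ and $Z_i$. Let $M$ be the part of $F$ between the separations in $F_{34}$ and $F_{56}$. By $(*)$, applied to a vertex of $X\cap J_5$, the two separations have distinct cut vertices $z,z'$. So there is no hub in $F$, and $M\subseteq K$.

Now apply $(*)$ to a vertex of $X\cap J_7$ and the part between the separations in $F_{56}$ and $F_{78}$. The path that it provides must cross $M$ from $z'$ to $z$. So $M$ is connected, and it is a chain that carries $X\cap J_5$.

\emph{Case 2: there are two paths in the same component.} We show that this is impossible. Fix two disjoint $Z_0$--$Z_9$ paths in $F_{09}$. In each $F_{i-1,i}$ they are joined by a cross path.

Suppose that $F$ has a path from a non-hub of $Z_0$ to a non-hub of $Z_9$ with no inner vertex in $F_{09}$. Using the cross paths for $i=1,9$ if necessary, it closes the middle part of one of our two paths into a cycle. The other path attaches to this cycle at three distinct vertices, by the cross paths for $i=3,5,7$. This is a $K_4$ minor in $F$, so there is no such path.

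Therefore, for $x\in X\cap J_5$, the graph $F+x$ consists of three parts glued along $Z_4$ and $Z_5$. Make these two sets cliques. The outer parts become minors of $F$, and the middle part becomes a subgraph of $I^+$. By Lemma~\ref{lem:glue}, $x$ is not blocked, a contradiction.

\emph{Case 3: there are two paths in different components.} Then $F_{09}$ has exactly two components $A^+,B^+$, and $Z_i=\{a_i,b_i\}$ with $a_i\in A^+$ and $b_i\in B^+$. If a third of $X\cap J_5$ has no neighbor in $B^+$, then by $(*)$ these vertices are carried by the chain $A^+\cap F_{45}\subseteq K$. The same holds with $A^+$ and $B^+$ exchanged. So assume that a third of $X\cap J_5$ has neighbors in both components, and let $x$ be such a vertex.

Let $A=A^+$ if $a_0$ is a hub. Otherwise let $A$ be the component of $A^+\setminus\{a_0,a_9\}$ that contains $A^+\cap F_{45}$. Define $B$ likewise. These sets are pure, because $I^+$ joins $a_0$ to $a_9$ through $B^+$, and $b_0$ to $b_9$ through $A^+$. We claim that $F+x$ remains non-SP when $A$ and $B$ are contracted. This shows that the pair is critical.

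If $a_0$ is a hub, then $A+x$ is attached to the rest of $F+x$ only at $a_0$ and $x$. Adding the edge $a_0x$ to it gives a minor of $I^+$. So by Lemma~\ref{lem:glue} we may replace it by this edge.

If $a_0$ is not a hub, apply (R3) to $a_0,a_9,x$ in $A\cup\{a_0,a_9,x\}$. The first outcome would give a $K_4$ minor in $I^+$, with $B^+$ as the fourth set. So some vertex $\alpha$ separates the three vertices, and $\alpha\in A$ because $A$ is connected and adjacent to all of them. As before, each of the three pieces between $\alpha$ and $a_0,a_9,x$ may be replaced by an edge, and pieces attached only at $\alpha$ may be deleted. This is the contraction of $A$. The argument for $B$ is the same.
\end{proof}

We can now handle any part of $H$ that meets the rest of a feasible set in few vertices.

\begin{lemma}\label{lem:local}
Given $U\subseteq V(H)$, we can find in polynomial time a solution of size $\Omega(m)$, where $m$ is the largest number of vertices of $U$ blocked by a feasible set $F$ with $|F\cap N(U)|\le c$.
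\end{lemma}
\begin{proof}
We may assume that $m$ is large. Guess $\partial=F\cap N(U)$ and the type of $F\setminus U$ with boundary $\partial$. By (R5), compute a set $K\subseteq U$ that is feasible together with this type and, subject to that, blocks a largest set $X_0\subseteq U$. Then $F'=(F\setminus U)\cup K$ is feasible and blocks $X_0$, and $|X_0|\ge m$.

Add vertices of $X_0$ greedily to $K\cup\partial$ while keeping it feasible. If fewer than half are added, the resulting set blocks the others and we are done. Otherwise the added vertices form a set $X$ for which $(F',K,\partial,X)$ is a frame, after enforcing the last condition. Apply Lemma~\ref{lem:frame}.

If we obtain a chain, we find a shortest closure. If we obtain a critical pair $(A,B)$, we delete all vertices outside $K\cup\partial$ that are adjacent to a non-hub vertex of $A\cup B$. This deletes no vertex of $F'$. We contract $A$ and $B$, find a witness by Theorem~\ref{thm:witness}, and make it minimal. By purity and Lemma~\ref{lem:glue}, undoing the contractions gives a feasible set of $G$. It contains at most two rungs and blocks all the others.
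\end{proof}

\subsection{The Algorithm}

Compute any solution $S$. We may assume $S\neq\emptyset$. Fix a rooted binary tree decomposition of $H=G-S$ of width at most two. A \emph{region} is the set of vertices that occur only in the bags of a given subtree, where at most two tree edges leave the subtree. There are polynomially many regions, and each has at most six neighbors in $H$. A \emph{domain} is either $V(H)$ or a component of a region.

\begin{lemma}\label{lem:regions}
For $X\subseteq V(H)$ and $\theta\ge1$, there are $\Omega(|X|/\theta)-1$ pairwise anticomplete regions, each containing at least $\theta$ vertices of $X$.
\end{lemma}
\begin{proof}
Assign each vertex to its highest bag. Working upwards, cut the tree into subtrees each of which is assigned $O(\theta)$ vertices of $X$, and at least $\theta+6$ unless it contains the root. At least half of the subtrees are adjacent to at most two others. Each of those shares at most six vertices with other subtrees.
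\end{proof}

Let $R$ be the intersection of a region and a domain. Let $Z$ be a set of at most $c$ vertices, and let $Z_A,Z_B\subseteq Z$ be disjoint sets of one or two \emph{terminals} each. For $p\in Z_A$ and $q\in Z_B$, a \emph{$(p,q)$-link} is a connected subset of $R\setminus Z$ such that:
\begin{itemize}
\item it contains exactly one neighbor of $p$ and exactly one neighbor of $q$, and these are distinct;
\item it contains no neighbor of $Z\setminus(Z_A\cup Z_B)$.
\end{itemize}
The \emph{territory} of $(R,Z,Z_A,Z_B)$ is the set $U$ of vertices that lie in a $(p,q)$-link for every choice of $p$ and $q$. It can be computed by guessing the two special vertices of a link. A vertex of $R\setminus N[Z]$ that is adjacent to a link can be added to it, so
\begin{equation}\label{eq:terr}
N(U)\subseteq S\cup N_H(R)\cup N[Z].
\end{equation}

The algorithm returns the largest of $S$ and the following solutions.
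\begin{enumerate}
\item For each $T\subseteq S$ with $|T|\le c$, an optimal solution of $G[V(H)\cup T]$, found by (R5) and extended to $G$.
\item For each non-adjacent pair that has a witness, a solution obtained by extending a minimal witness.
\item For each domain and each territory $U$, the solution of Lemma~\ref{lem:local}.
\end{enumerate}
It runs in polynomial time. If $W\ge|S|$ is the size of its output, then the three steps give the following guarantees.
\begin{enumerate}
\item[(A1)] $\opt(G[V(H)\cup T])\le W$ for all $T\subseteq S$ with $|T|\le c$.
\item[(A2)] A pair that has a witness has at most $W+2$ common neighbors.
\item[(A3)] If $U$ is a domain or a territory, then a feasible set $F$ with $|F\cap N(U)|\le c$ blocks $O(W)$ vertices of $U$.
\end{enumerate}

\subsection{Analysis}

The next two lemmas bound what a critical pair and a chain can block. In both, $\theta$ is a sufficiently large constant multiple of $W$. We split the blocked vertices into parts of size $\theta$. By (A3), some vertex of $S$ must be adjacent to each part. By (A1), a single vertex of $S$ cannot be adjacent to many parts.

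\begin{lemma}\label{lem:pair}
Let $(A,B)$ be a critical pair in a feasible set $F$, with $|(A\cup B)\cap S|\le2$. Let $X\subseteq V(H)$ be a set of rungs such that $A\cup B\cup X$ is SP. Let $\Gamma$ be a domain containing $(A\cup B\cup X)\setminus S$, and put $\tau=|N(\Gamma)\cap F\cap S|$. Then $|X|=O((\tau+1)W)$.
\end{lemma}
\begin{proof}
Replace $A$, and then $B$, by a minimal connected subset adjacent to every vertex of $X$. Both are now induced trees. Indeed, every non-cut vertex of $A$ is the only neighbor in $A$ of some rung. So a cycle in $A$ would have three disjoint paths to distinct rungs, and with $B$ this gives a $K_4$ minor. The same holds for $B$.

Contract $A$ and $B$ in $F$ and take a minimal witness for the two new vertices. Let $Y$ be the set of its other vertices. The set $Y_0$ of vertices of $Y$ with a neighbor in $A\cup B$ has size at most four. For each of the at most four edges at the contracted vertices, mark an end in $A\cup B$ of a corresponding edge of $G$.

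Take the regions given by Lemma~\ref{lem:regions} for $X$ and $\theta$, and intersect them with $\Gamma$. It suffices to show that there are $O(\tau)$ of them.

\emph{Choosing a territory.} Let $R$ be one of these sets. Let $Z$ consist of the vertices of $A\cup B$ that are marked or lie in $S\cup N_H(R)$, together with the branching vertices of the two subtrees that they span. The size of $Z$ is bounded by an absolute constant. Each component of $(A\cup B)\setminus Z$ has at most two neighbors in $Z$, and either lies in $R$ or is anticomplete to $R$.

We define \emph{arms} of two kinds. A component in $R$ with two neighbors in $Z$ is an arm, and these neighbors are its terminals. A vertex $p\in Z$, together with all components in $R$ whose only neighbor in $Z$ is $p$, is an arm with the single terminal $p$. There are $O(1)$ arms, they are disjoint, and they contain all neighbors of $X\cap R$ in $A\cup B$.

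Three arms have at most two common neighbors in $X$, since $K_{3,3}$ is not SP. So there are an arm $A_R\subseteq A$, an arm $B_R\subseteq B$, and a set $X_R\subseteq X\cap R$ of $\Omega(\theta)$ rungs that are adjacent to these two arms and to no other. If both arms have a single terminal, then by (A2) we may also assume that no vertex of $X_R$ is adjacent to both terminals. Let $U_R$ be the territory defined by $R$, $Z$ and the terminals of $A_R$ and $B_R$.

For $x\in X_R$, form a set $C_x$ from $x$ and a part of each of the two arms. For an arm with two terminals, take the whole arm. For an arm with one terminal, take the inner vertices of a shortest path through the arm from the terminal to $x$. Then $C_x$ is a $(p,q)$-link for every choice of terminals, so $C_x\subseteq U_R$.

Let $F_R\subseteq F$ consist of $Y$, the two subtrees spanned by $Z$, and all the sets $C_x-x$. Its intersections with $A$ and $B$ are connected and contain the marked vertices, so $F_R$ blocks $X_R$. By \eqref{eq:terr}, the number of vertices of $F_R\cap N(U_R)$ outside $(Y\setminus Y_0)\cap S$ is bounded by an absolute constant. By (A3) and the choice of $\theta$, some vertex of $(Y\setminus Y_0)\cap S$ is therefore adjacent to $U_R$. This vertex is anticomplete to $A\cup B$, and it is one of the $\tau$ vertices of $N(\Gamma)\cap F\cap S$.

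\emph{One vertex serves few territories.} Suppose that the same such vertex $a$ is adjacent to $U_R$ for a sufficiently large constant number of sets $R$. Write $R'=R\setminus Z$, where $Z$ is the set chosen for $R$. The graph $(A\cup B)\setminus R'$ has $O(1)$ components, since each of them meets $Z$. The arms chosen for the other sets, with their terminals, avoid $R'$.

Go through the sets in some order. At each $R$, keep only those later sets whose two arms lie in the most frequent pair of components of $(A\cup B)\setminus R'$. Then do the same in reverse order. Each step loses a constant factor, so three sets $R_1,R_0,R_2$ survive, in this order. In each of the two trees, $R_1'$ does not separate the arms of $R_0$ and $R_2$, and $R_2'$ does not separate the arms of $R_0$ and $R_1$.

Let $A_0$ be $A_{R_0}$ with its terminals. For $i=1,2$, let $P_i$ be the path in $A$ from $A_0$ to the nearest terminal $p_i$ of $A_{R_i}$. Put $A^-=A_0\cup(P_1\cap P_2)$, and call $P_i\setminus A^-$ the $i$th \emph{leg} in $A$. Define $B^-$, $q_i$ and the legs in $B$ in the same way. Let $C_i\subseteq R_i'$ be a $(p_i,q_i)$-link containing a neighbor of $a$. Let $D_i$ be the connected set formed by $C_i$ and the two $i$th legs.

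The subtree $A_0\cup P_2$ avoids $R_1'$. It therefore contains no terminal of $A_{R_1}$ except possibly $p_1$, and it contains $p_1$ only if the first leg in $A$ is empty. By the definition of a link, $C_1$ has no neighbor in this subtree other than $p_1$. The same holds in $B$, and with the indices $1,2$ exchanged. It follows that $D_1$ and $D_2$ are anticomplete. It also follows that each $D_i$ sends exactly one edge to $A^-$ and exactly one to $B^-$, from distinct vertices.

In $A^-\cup B^-\cup D_1\cup D_2\cup\{a\}$, contract $A^-$ and $B^-$ to vertices $s$ and $t$. There is a route of length at least three through each $D_i$. These two routes have no chord and are linked through $a$. Lemma~\ref{lem:bridge} gives a witness. The sets $A^-$ and $B^-$ are trees attached by at most two edges each, so undoing the contractions gives a feasible set. It blocks $X_{R_0}$ and contains at most three vertices of $S$. Since $|X_{R_0}|>W$, this contradicts (A1).
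\end{proof}

\begin{lemma}\label{lem:chain}
Let $(F,K,\partial,X)$ be a frame with $K\cup X\subseteq V(H)$, and let $M\subseteq K$ be a chain that carries all of $X$. Then $|X|=O(|S|\,W\log n)$.
\end{lemma}
\begin{proof}
Let $z_0,\ldots,z_m$ be the ends of $M$ and the vertices of $M$ that separate them, in order. Each component of $M\setminus\{z_0,\ldots,z_m\}$ is attached to one $z_i$ or to two consecutive ones. Let $M[i,j]$ consist of $z_i,\ldots,z_j$ and the components attached only to these. For $i<j$ this is a chain.

The \emph{range} of $x\in X$ is the smallest interval $[l,r]$ with $N(x)\cap F\subseteq M[l,r]$. By Lemma~\ref{lem:glue}, $l<r$ and $M[l,r]$ carries $x$. We say that $x$ \emph{covers} the indices $l+1,\ldots,r$. No range lies in the interior of another. Otherwise the vertex with the larger range would provide, inside $I$, a closure of the chain of the smaller one, and $I$ would not be SP.

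Put $t_0=0$. As long as possible, let $t_j$ be the least $t$ such that $M[t_{j-1},t]$ carries at least $\theta$ vertices of $X$. This defines $t_1<\cdots<t_h$. Put $t_j=0$ for $j<0$ and $t_j=m$ for $j>h$. Let $X_j$ be the set of vertices that cover $t_j$, and let $w_j=\max\{\theta,|X_j|\}$. Then
\[
|X|\le\theta+2\sum_{j=1}^h w_j .
\]
Since ranges do not nest, the chain $M_j=M[t_{j-2},t_{j+2}]$ carries $X_j$. It also carries at least $\theta$ vertices of $X$. Let $\hat M_j$ be the connected set formed by $M_j$ and the vertices of $X$ that it carries.

We claim that if a domain $\Gamma$ contains $\hat M_j$, then
\begin{equation}\label{eq:wj}
w_j=O\big(W\cdot|N(\Gamma)\cap F\cap S|\big).
\end{equation}
First, $N(\Gamma)\cap F\cap S$ is non-empty by (A3). This settles the case $w_j=\theta$. Otherwise write $t=t_j$. Apply Lemma~\ref{lem:frame} to $(F,M_j\setminus\partial',\partial',X_j)$, where $\partial'$ consists of $z_{t-1}$, $z_t$ and the ends of $M_j$. If we obtain a critical pair, then \eqref{eq:wj} follows from Lemma~\ref{lem:pair}.

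Suppose instead that we obtain a chain, and let $x\in X_j$ be carried by it. The chain is connected and avoids $z_{t-1},z_t$. Since $x$ covers $t$, all neighbors of $x$ in $F$ lie in one component $D$ attached to both $z_{t-1}$ and $z_t$. By Lemma~\ref{lem:glue}, adding the edge $z_{t-1}z_t$ to $D\cup\{x,z_{t-1},z_t\}$ gives a non-SP graph. Now $M$ has a $z_{t-1}$--$z_t$ path that avoids $D$. Otherwise Menger's theorem would give two internally disjoint such paths through $D$, and $M+z_0z_m$ would have a $K_4$ minor. So $I$ is not SP, a contradiction. This proves \eqref{eq:wj}.

Now group the indices by their residue modulo $5$ and by $\lfloor\log_2w_j\rfloor$. It suffices to prove $gw=O(|S|W)$ for a group of $g$ indices with $w\le w_j<2w$. If $g=O(1)$, use \eqref{eq:wj} with $\Gamma=V(H)$.

Otherwise, note that the sets $\hat M_j$ of the group are disjoint. Apply Lemma~\ref{lem:regions} to one vertex from each of them, asking for seven vertices per region. A region has at most six neighbors in $H$, so each of the $\Omega(g)$ regions obtained contains a whole set $\hat M_j$. Let $\Gamma_j$ be the component of the region that contains it.

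By \eqref{eq:wj}, it remains to show that each $a\in F\cap S$ is adjacent to at most two of the $\Gamma_j$. Suppose that $a$ is adjacent to $\Gamma_i,\Gamma_j,\Gamma_k$ with $i<j<k$. The chain $M_j$ contains no end of $M$, so it is anticomplete to $a$. It is also anticomplete to $\Gamma_i$ and $\Gamma_k$. Hence $M_j$ has a closure inside $M\cup\Gamma_i\cup\Gamma_k\cup\{a\}$. With a shortest such closure, $M_j$ blocks at least $\theta>W$ vertices in $G[V(H)+a]$. This contradicts (A1).
\end{proof}

\begin{theorem}\label{thm:alg}
For every $\epsilon>0$, \textsc{Max Min $\C$-Deletion} has a polynomial-time $O(n^{2/3+\epsilon})$-approximation when $\C$ is the class of graphs of treewidth at most two.
\end{theorem}
\begin{proof}
Let $F$ be the complement of an optimal solution, and let $X=V(H)\setminus F$. Then $F$ blocks $X$ and $\opt(G)\le|X|+|S|$. Delete from $F$ all components that avoid $S$. The set $X$ remains blocked, since a subdivision of $K_4$ is $2$-connected and must meet $S$.

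\emph{Cells.} Take a rooted tree decomposition of $F$ of width at most two. Mark the root and one bag for each vertex of $F\cap S$, and close the marked set under least common ancestors. Let $S^+$ be the union of the marked bags, so $|S^+|=O(|S|)$.

Assign each component of $F\setminus S^+$ to a neighbor $a\in S^+$ whose highest marked bag is as deep as possible. All neighbors of the component lie in that bag or in its closest marked ancestor. Let the \emph{cell} $F_a$ consist of $a$ and the components assigned to it. The cells are connected and partition $F$, and $F_a-a$ has at most six neighbors in $F$, all in $S^+$.

\emph{Heavy pairs.} Define a graph $J$ on $S^+$ by joining $a$ and $b$ when at least $c(W+1)$ vertices of $X$ have neighbors in both $F_a$ and $F_b$. Suppose that $J$ contains a subdivision of $K_4$ with at most $c$ edges. We can greedily choose $W+1$ disjoint subsets of $X$, each with a separate vertex for every edge of the subdivision. The union of the cells involved is feasible, contains at most $c$ vertices of $S$, and becomes infeasible when any one of these subsets is added. By Lemma~\ref{lem:block}, this contradicts (A1).

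So $J$ has no such subdivision. For $c$ large in terms of $\epsilon$, (R4) shows that $J$ is $O(|S|^\epsilon)$-degenerate. As $J$ has no $K_4$, it has $O(|S|^{1+2\epsilon})$ cliques.

\emph{Counting.} Only $O(|S|^2W)$ vertices of $X$ have neighbors in two cells that are non-adjacent in $J$. For every other vertex of $X$, the cells in which it has neighbors form a clique $Q$ of $J$, with $|Q|\le3$. Fix $Q$ and let $X_Q$ be the set of these vertices. Put $K=\bigcup_{a\in Q}(F_a-a)$ and $\partial=Q\cup(N(K)\cap F)$. Then $K\subseteq V(H)$ and $|\partial|\le21$.

Add vertices of $X_Q$ greedily to $K\cup\partial$ while keeping it feasible. By (A1), all but at most $W$ of them are added, and the added vertices complete $(F,K,\partial)$ to a frame. Apply Lemma~\ref{lem:frame}. A pure set contains at most one vertex of $S$, so we can continue with Lemma~\ref{lem:pair} for $\Gamma=V(H)$, or with Lemma~\ref{lem:chain}. This gives $|X_Q|=O(|S|W\log n)$. Summing over all $Q$,
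\[
\opt(G)=O\big(|S|^{2+2\epsilon}\,W\log n\big).
\]
If $|S|\le n^{1/3}$, the ratio is $O(n^{2/3+2\epsilon/3}\log n)=O(n^{2/3+\epsilon})$. Otherwise it is at most $n/|S|\le n^{2/3}$.
\end{proof}

\section{Hardness of Approximation}

We now show that Theorem~\ref{thm:alg} has the optimal exponent, and that it does not extend to any larger class in our family.

\subsection{A General Lower Bound}

The following theorem extends the analysis of the reduction of \cite{Dublois} from forests to other classes.

\begin{theorem}\label{thm:23}
Let $\C$ be a proper minor-closed class that is closed under adding vertices of degree at most one. For every $\epsilon>0$, \textsc{Max Min $\C$-Deletion} has no polynomial-time $n^{2/3-\epsilon}$-approximation unless P${}={}$NP.
\end{theorem}
\begin{proof}
There is a constant $d$ such that every graph in $\C$ has at most $d$ times as many edges as vertices \cite{Mader}. These graphs are therefore $(2d+1)$-colorable. Let $G_0$ have $n_0$ vertices and independence number $\alpha$. Form $G$ by adding, for each pair of vertices of $G_0$, a set of $n_0$ new vertices adjacent to exactly that pair.

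Extend a maximum independent set of $G_0$ to a maximal feasible set of $G$. The pairs in the independent set that keep a new vertex form a minor of the feasible set, so there are at most $d\alpha$ of them. Hence $\opt(G)\ge n_0\big(\binom\alpha2-d\alpha\big)$.

Conversely, a maximal feasible set contains at most $(2d+1)\alpha$ vertices of $G_0$. It omits a new vertex only if it contains both neighbors of that vertex. Hence $\opt(G)=O(n_0\alpha^2)$.

A ratio of $r$ thus estimates $\alpha$ within a factor $O(\sqrt r)$. For every $\delta>0$, estimating $\alpha$ within $n_0^{1-\delta}$ is NP-hard \cite{Hastad,Zuckerman}. As $G$ has $\Theta(n_0^3)$ vertices, the theorem follows.
\end{proof}

\subsection{Classes with No Non-trivial Approximation}

\begin{lemma}\label{lem:pad}
Let $\C$ be hereditary and closed under adding a new vertex with the same neighborhood as a vertex of degree at most two. Suppose that it is NP-hard to decide whether a given vertex of degree two is blocked by some feasible set. Then for every $\epsilon>0$ there is no polynomial-time $n^{1-\epsilon}$-approximation unless P${}={}$NP.
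\end{lemma}
\begin{proof}
In a graph with $n_0$ vertices, replace the given vertex $v$ by $m=n_0^{\lceil2/\epsilon\rceil}$ copies. If some feasible set blocks $v$, the new optimum is at least $m$. Otherwise every maximal feasible set contains all the copies, and the optimum is less than $n_0$. For $n_0>2$, the gap $m/n_0$ exceeds $(m+n_0)^{1-\epsilon}$.
\end{proof}

Bienstock \cite{Bienstock} proved that two problems are NP-complete: deciding whether there is an induced cycle through two given vertices, and deciding whether there is an induced path of odd length between two given vertices. By trying all edges at one of the vertices, the first result shows that the following problem is NP-hard.
\begin{quote}
\textsc{Induced Cycle}: given a graph $G_0$, an edge $xz$ and a vertex $y$, is there an induced cycle through $x,y,z$?
\end{quote}
We may assume that $y$ is adjacent to neither $x$ nor $z$, since otherwise this is a question of connectivity.

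\begin{theorem}\label{thm:hard}
Let $\C$ be a proper minor-closed class that is closed under clique-sums and contains $K_4$. For every $\epsilon>0$, \textsc{Max Min $\C$-Deletion} has no polynomial-time $n^{1-\epsilon}$-approximation unless P${}={}$NP.
\end{theorem}
\begin{proof}
Let $K_\omega$ be the largest complete graph in $\C$. Then $\C$ contains all graphs of treewidth less than $\omega$, and no graph with a $K_{\omega+1}$ minor. The class is closed under the operation of Lemma~\ref{lem:pad}. Moreover, a feasible set blocks a new vertex with two non-adjacent neighbors $s,t$ exactly when it is a witness for $(s,t)$. So it suffices to reduce \textsc{Induced Cycle} to the existence of a witness.

Add to $G_0$ a clique $K+t$ with $|K|=\omega-4$, and join it to all of $G_0$. Add a vertex $s$ with neighborhood $Z=K\cup\{x,y,z\}$.

Let $C$ be an induced cycle through $x,y,z$, and put $F=C\cup K\cup\{s,t\}$. The vertex $s$ has degree $\omega-1$. Deleting it and making $Z$ a clique leaves the join of $K_{\omega-3}$ with an outerplanar graph. So $F$ has treewidth less than $\omega$. In $F+st$, the vertices of $K\cup\{s,t\}$ and three arcs of $C$ form a $K_{\omega+1}$ minor. Thus $F$ is a witness.

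Conversely, let $F$ be a witness, and put $Z'=Z\cap F$. Contract the edge $sy$ if $y\in F$, and delete $s$ otherwise. This gives a minor of $F$ in which $Z'+t$ is a clique. So $F+st$ is a subgraph of a clique-sum of a graph in $\C$ with the complete graph on $Z'\cup\{s,t\}$. If $Z'\ne Z$, this complete graph has at most $\omega$ vertices and $F+st\in\C$. Hence $Z\subseteq F$.

Now $F+st$ is the join of the clique $K+t$ with $F'=F\setminus(K+t)$. Its treewidth is at least $\omega$, so $F'$ contains a subdivision of $K_4$. Every $K_4$ minor model in $F'$ has $\{s\}$ as a branch set, since otherwise it would form a $K_{\omega+1}$ minor of $F$ together with $K+t$. Consequently, in every subdivision of $K_4$ in $F'$, the vertex $s$ is a branch vertex and its three branches are single edges.

In particular, $F'-s$ has a cycle through $x,y,z$. Take a shortest one. It uses the edge $xz$, and none of its three arcs has a chord. Any other chord joins a vertex $u\ne y$ of the $x$--$y$ arc to a vertex $w\ne y$ of the $y$--$z$ arc, with $(u,w)\neq(x,z)$. Such a chord would give a subdivision of $K_4$ with branch vertices $s,u,y,w$ in which a branch at $s$ is longer than one edge. So the cycle is induced.
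\end{proof}

\begin{corollary}\label{cor:main}
Assume P${}\neq{}$NP. Let $\C$ be a proper minor-closed class that is closed under clique-sums, and let $K_\omega$, with $\omega\ge1$, be its largest complete graph. The exponent of $\C$ is $1/2$ if $\omega=1$, it is $2/3$ if $\omega\in\{2,3\}$, and it is $1$ if $\omega\ge4$.
\end{corollary}
\begin{proof}
For $\omega\le3$, having treewidth less than $\omega$ is equivalent to having no $K_{\omega+1}$ minor. So $\C$ is the class of edgeless graphs, forests or SP graphs. These cases follow from \cite{Boria}, from \cite{Dublois}, and from Theorems~\ref{thm:alg} and~\ref{thm:23}, respectively. For $\omega\ge4$ use Theorem~\ref{thm:hard}. Any solution is an $n$-approximation, and one can be found greedily because minor-closed classes are recognizable in polynomial time.
\end{proof}

The same approach handles two important classes outside this family.

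\begin{theorem}\label{thm:oct}
For every $\epsilon>0$, neither \textsc{Max Min Planarization} nor \textsc{Max Min OCT} has a polynomial-time $n^{1-\epsilon}$-approximation unless P${}={}$NP.
\end{theorem}
\begin{proof}
Planar graphs and bipartite graphs are closed under the operation of Lemma~\ref{lem:pad}. For bipartite graphs, a new vertex with neighbors $s,t$ is blocked by some feasible set exactly when there is an induced $s$--$t$ path of odd length, as observed in \cite{GaikwadOCT}. This is NP-hard to decide.

For planar graphs, we again reduce \textsc{Induced Cycle} to the existence of a witness. Add to $G_0$ two vertices $s,t$, each adjacent to exactly $x,y,z$. An induced cycle through $x,y,z$ together with $s,t$ is planar, and adding $st$ creates a $K_5$ minor.

Conversely, let $F$ be a witness. No component of $F\setminus\{s,t,x,y,z\}$ is adjacent to all of $x,y,z$, since this would give a $K_{3,3}$ minor. Suppose that some two of $x,y,z$ are not joined in $F$, either by an edge or through such a component. Then $F+st$ is a subgraph of a graph obtained from $K_5$ minus an edge by clique-sums of order at most two with minors of $F$. So it is planar, a contradiction. Hence all three pairs are joined, and the three shortest connections form an induced cycle through $x,y,z$.
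\end{proof}

\section{Conclusions}

We have determined the approximability exponent of \textsc{Max Min $\C$-Deletion} for all proper minor-closed classes that are closed under clique-sums. Treewidth two is the last case with a non-trivial approximation, and it has the same exponent as \textsc{Max Min FVS}.

Our ratio for treewidth two is $O(n^{2/3+\epsilon})$, with a running time whose degree depends on $\epsilon$. It would be good to reach $O(n^{2/3})$, and to find the corresponding trade-off in sub-exponential time. A broader goal is to treat all minor-closed classes. Lemma~\ref{lem:pad} shows that such a classification must decide the complexity of finding witnesses for many excluded minors. In view of Theorem~\ref{thm:23}, we ask in particular whether any class defined by a single $2$-connected excluded minor has an exponent strictly between $2/3$ and $1$.

\end{document}
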